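\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Disjoint Calabi-Yau components]{Disjoint Calabi-Yau components in general type hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge1$ and $d\ge n+2$ we construct an algebraic family $V_t$ of degree $d$ hypersurfaces in $\CP^{n+1}$ and cut $V_t$ into $p_g$ pieces which do not overlap. Every piece is biholomorphic to an open subset of the same Calabi-Yau hypersurface $Y_t$. On the $i$-th piece, the volume form of $Y_t$ is exactly the $i$-th element of a basis of $H^{n,0}(V_t)$, and a single tube domain in that piece carries all but $O(1/\log t)$ of the mass of both forms. For a suitable K\"ahler metric these domains are fibered by special Lagrangian tori. Leung and Wan had obtained components which overlap and are only approximately Calabi-Yau.
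\end{abstract}
\maketitle

\section{Introduction}
A Calabi-Yau manifold has a holomorphic volume form and, by \cite{Yau}, a Ricci-flat metric in each K\"ahler class. These data define special Lagrangian submanifolds, and Strominger, Yau and Zaslow \cite{SYZ} proposed to explain mirror symmetry by fibrations with such fibers. For polarized maximal degenerations, the fibrations are now known to exist on most of the volume, by the work of Li \cite{Li} and Blum-Liu \cite{BL}.

A smooth hypersurface of degree $d>n+2$ in $\CP^{n+1}$ has
$$
p_g=\binom{d-1}{n+1}
$$
independent holomorphic $n$-forms. One would like each of them to be the volume form of its own Calabi-Yau piece, as happens when a curve of genus $g$ degenerates to $g$ elliptic curves. Leung and Wan \cite{LW} obtained a result of this kind from Mikhalkin's pairs-of-pants decomposition \cite{Mi}. They cover a tropically degenerating hypersurface by $p_g$ open sets. After a logarithmic rescaling of the ambient torus, each set is close in Hausdorff distance to part of a Calabi-Yau hypersurface, and one element of a basis of $H^{n,0}$ is close to the volume form there and small elsewhere. As they point out, their sets have large overlaps which persist in the limit. They obtain a true decomposition only for curves in $\CP^1\times\CP^1$.

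In this paper we use a different degeneration to remove the overlaps in every dimension and degree, and we replace the approximations by isomorphisms.

For a holomorphic $n$-form $\Omega$, write $|\Omega|^2=2^{-n}(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega$. For complex vectors, $|\cdot|$ is the maximum norm. On $(\C^*)^n$ with coordinates $(u,w_1,\dots,w_{n-1})$, put
$$
\Omega_0=\frac{du}{u}\wedge\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_{n-1}}{w_{n-1}},\qquad
y=\Big(u,\frac1{tu},\frac{w_1^{\pm1}}{tu},\dots,\frac{w_{n-1}^{\pm1}}{tu}\Big)\in\C^{2n},
$$
and $P_t(\delta)=\{|y|<\delta\}$. When $\delta^2t>1$, this domain is the preimage under $\Log=(\log|u|,\log|w_1|,\dots)$ of a pyramid of height $\log(\delta^2t)$ over a cube of side $2\log(\delta^2t)$. Hence
\begin{equation}\label{eq-vol}
\int_{P_t(\delta)}|\Omega_0|^2=\kappa\,(\log t+2\log\delta)^n,\qquad \kappa=\frac{2^{n-1}(2\pi)^n}{n}.
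\end{equation}

\begin{mainthm}[Main Theorem]
Let $n\ge1$ and $d\ge n+2$. There are constants $\delta,C>0$ and families $V_t$, $Y_t$ of hypersurfaces in $\CP^{n+1}$ of degrees $d$ and $n+2$, with coefficients polynomial in $1/t$, such that the following holds for all large $t$. Both hypersurfaces are smooth. There are a holomorphic volume form $\Omega_{Y_t}$ on $Y_t$, a basis $\{\Omega_{i,t}\}_{i=1}^{p_g}$ of $H^{n,0}(V_t)$, and pairwise disjoint open sets $U_{i,t}$ with
$$
V_t=\bigcup_{i=1}^{p_g}\overline{U_{i,t}},
$$
such that
\begin{enumerate}
\item there is an open holomorphic embedding $\phi_{i,t}:U_{i,t}\to Y_t$ with $\phi_{i,t}^*\Omega_{Y_t}=\Omega_{i,t}$;
\item $U_{i,t}$ contains a domain $U^\wedge_{i,t}$ with $(U^\wedge_{i,t},\Omega_{i,t})\cong(P_t(\delta),\Omega_0)$, on which $|\Omega_{i',t}/\Omega_{i,t}|\le C|y|$ for all $i'\ne i$;
\item $U^\wedge_{i,t}$ carries all but a fraction $O(1/\log t)$ of both forms:
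$$
\int_{V_t\setminus U^\wedge_{i,t}}|\Omega_{i,t}|^2+\int_{Y_t\setminus\phi_{i,t}(U^\wedge_{i,t})}|\Omega_{Y_t}|^2\le C(\log t)^{n-1};
$$
\item $V_t$ has a K\"ahler metric which on every $U^\wedge_{i,t}$ is the pull-back by $\phi_{i,t}$ of the Ricci-flat metric of $Y_t$ in the hyperplane class.
\end{enumerate}
If $d\neq n+3$, the sets $U_{i,t}$ can instead be chosen to form an open cover of $V_t$ which satisfies (1)--(4) and has negligible overlaps, in the sense that $\int_{U_{i',t}}|\Omega_{i,t}|^2\le C(\log t)^{n-1}$ for $i'\ne i$.
\end{mainthm}

The substance of the theorem lies in the domains $U^\wedge_{i,t}$. By (3), every holomorphic form $\sum c_i\Omega_{i,t}$ equals $c_i\phi_{i,t}^*\Omega_{Y_t}$ on $U^\wedge_{i,t}$ and zero off these domains, up to a relative $L^2$ error $O((\log t)^{-1/2})$. The rest of $V_t$ is shared out among the $U_{i,t}$ in small pieces, so the $U_{i,t}$ need not be connected. For $d=n+3$ we obtain the disjoint decomposition but do not claim the variant with an open cover.

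For $n=1$, our family is a smoothing of a rational nodal plane curve, and the concentration of the forms on the necks is classical \cite{Fay}. In general we use Viro's patchworking \cite{Viro} in only $n-1$ of the variables, with rational nodal plane curves as coefficients. Exactly $p_g$ of the nodes lie over interior lattice points, and each of them produces one component. Assembling a hypersurface from lower dimensional layers is a familiar idea in real and tropical geometry; see \cite{Arnal,BBL,MMSS}. The general theory of the mass of a degenerating volume form is due to Boucksom and Jonsson \cite{BJ}. We prove the estimate that we need directly, with an error term. We also use Moser's method \cite{Moser} for (1), and for (4) the link between rational convexity and K\"ahler forms found by Duval-Sibony \cite{DS} and Guedj \cite{Guedj}.

Section \ref{sec-pre} constructs the family and states the key lemma. Section \ref{sec-main} proves the main theorem. It also gives the special Lagrangian fibrations, an extension to hypersurfaces in any projective manifold, and a proof that for $n\ge2$ and $d>n+2$ disjoint components cannot retain all the topology of $Y_t$. The key lemma is proved in \S\ref{sec-lem}.

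\section{Preliminaries}\label{sec-pre}
Throughout, $r=n-1$ and $\Lambda=\log t$. The letters $c,C$ denote positive constants independent of the large real parameter $t$.

\subsection{Patchworking of rational nodal curves}
Use homogeneous coordinates $[x_0:x_1:x_2:z_1:\dots:z_r]$ on $\CP^{n+1}$. For $j\in\Z_{\ge0}^r$ put
$$
d_j=d-\sum_\alpha j_\alpha,\qquad \nu(j)=\sum_\alpha j_\alpha^2,\qquad M_j=t^{-\nu(j)}z^j,
$$
and let $J=\{j:d_j\ge0\}$. If $n=1$, there are no variables $z$ and $J=\{0\}$.

For $j\in J$ choose a nonzero form $g_j(x)$ of degree $d_j$. If $d_j>0$, we require it to define an irreducible rational curve $C_j\subset\CP^2$ whose only singularities are nodes, necessarily $\binom{d_j-1}{2}$ in number. A general projection of the rational normal curve has this property. After moving the curves by general projective transformations, any two of them meet transversally at smooth points and no three have a common point. We choose the coordinates $x$ so that $|x_1|,|x_2|<|x_0|$ at every node. Define
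$$
f_t=\sum_{j\in J}M_j\,g_j(x)+t^{-1}x_0^d,\qquad V_t=\{f_t=0\}.
$$

\begin{lem}\label{lem-gen}
After multiplying each $g_j$ by a general constant,
\begin{enumerate}
\item for every $\sigma\subset J$ with at least two elements, $f_\sigma=\sum_{j\in\sigma}z^jg_j$ and its differential have no common zero with $x\ne0$ and $z\in(\C^*)^r$;
\item $V_t$ is smooth for $t=1$, and hence for all but finitely many $t$.
\end{enumerate}
\end{lem}
\begin{proof}
By Bertini's theorem it is enough to look at base points. In (1) there are none if $\#\sigma\ge3$. If $\sigma=\{k,l\}$, they lie over $C_k\cap C_l$, where $dg_k$ and $dg_l$ are independent. In (2), the system spanned by $x_0^d$ and the $z^jg_j$ contains each $z_\alpha^d$. So its base points satisfy $z=0$ and $x_0=g_0=0$. There the $x$-derivative of a general member is a nonzero multiple of $dg_0$, and $dg_0\neq0$ because no node lies on $x_0=0$.
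\end{proof}
We fix such a choice, and let $Y_t$ be the family given by the same construction in degree $n+2$.

\subsection{Holomorphic forms attached to nodes}
A form of degree $d_j-3$ vanishing at all nodes of $C_j$ defines a holomorphic $1$-form on the normalization $\CP^1$, so it is zero. By counting dimensions, evaluation at the nodes is an isomorphism on forms of degree $d_j-3$. Thus for each node $i$ of $C_j$ there is a form $A_i(x)$ of this degree which vanishes at the other nodes of $C_j$ and not at $i$, and these forms are a basis.

Let $I$ be the set of nodes of those $C_j$ for which all $j_\alpha\ge1$. For $i\in I$ a node of $C_j$, define in the chart $x_0=1$
\begin{equation}\label{eq-theta}
\Theta_i=\Res\Big(\frac{M_jA_i}{f_t}\,dx_1\wedge dx_2\wedge\frac{dz}{z}\Big),\qquad \frac{dz}z=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}.
\end{equation}
The numerators $M_jA_i/(z_1\cdots z_r)$ are a basis of the forms of degree $d-n-2$ in $(x,z)$. By adjunction, $\{\Theta_i\}_{i\in I}$ is a basis of $H^{n,0}(V_t)$, and $\#I=p_g$. Up to sign, the analogous formula holds in the charts $x_1=1$ and $x_2=1$.

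\subsection{The local model at a node}\label{sec-local}
Introduce an extra index $*$ with $M_*=t^{-1}$ and $g_*=x_0^d$, and work in the chart $x_0=1$. Let $p$ be a node of any of the curves $C_k$. Let $a=(a_l)$ be parameters indexed by $l\in(J\cup\{*\})\setminus\{k\}$. For all these $l$ we have $g_l(p)\neq0$.

The holomorphic Morse lemma with parameters gives a closed ball $B_p\subset\C^2$ about $p$ and holomorphic functions $u(x,a)$, $v(x,a)$, $\psi(a)$ with the following properties. The functions $u,v$ vanish at $(p,0)$, they are coordinates on a neighborhood of $B_p$ for each small $a$, and
\begin{equation}\label{eq-morse}
g_k+\sum_{l\ne k}a_lg_l=uv-\psi(a),\qquad \psi(a)=-\sum_{l\ne k}g_l(p)a_l+O(|a|^2).
\end{equation}
We take the balls so small that some linear function on $\C^2$ maps them to pairwise disjoint discs. Fix $\epsilon,\eta\in(0,1)$ such that, for every $p$ and all $a$ in a neighborhood of $\{|a|\le\eta\}$, the above holds, $|\psi|<1$, and the image of $B_p$ contains $\{|u|,|v|\le\epsilon\}$. These data do not depend on $t$.

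Now substitute $a_l=M_l/M_k$, a function of $z$ and $t$. Then
$$
N_p=\{(x,z):\ x\in B_p,\ |a|<\eta,\ |u|,|v|<\epsilon,\ uv=\psi(a)\},
$$
with $z\in(\C^*)^r$, is an open subset of $V_t$. On its part where $u\ne0$, \eqref{eq-theta} becomes
\begin{equation}\label{eq-local}
\Theta_i=\frac{M_j}{M_k}\,h_{ip}(u,v,a)\,\frac{du}u\wedge\frac{dz}z .
\end{equation}
Here $h_{ip}$ is $A_i$ times the Jacobian of $x$ with respect to $(v,u)$, so it is independent of $t$. It satisfies $h_{ip}(0)=0$ if $p\ne i$ is another node of $C_j$. We scale $A_i$ so that $h_{ii}(0)=1$.

Suppose that $p\in I$ is a node of $C_j$, and put
\begin{equation}\label{eq-w}
w_\alpha=t^{-2j_\alpha}z_\alpha,\qquad \mu=t^{-1}\max\{1,|w_1|^{\pm1},\dots,|w_r|^{\pm1}\}.
\end{equation}
Then $M_{j+m}/M_j=\prod_\alpha t^{-m_\alpha^2}w_\alpha^{m_\alpha}$ and $M_*=t^{-1}M_0$. Since $m_\alpha^2\ge|m_\alpha|$,
\begin{equation}\label{eq-mon}
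\text{each $a_l$ is a nonconstant monomial in } t^{-1},\ t^{-1}w_1^{\pm1},\dots,t^{-1}w_r^{\pm1}.
\end{equation}
Changing one entry of $j$ by $\pm1$ gives an element of $J$, so each $t^{-1}w_\alpha^{\pm1}$ occurs among the $a_l$. If $r=0$, then $a=t^{-1}$. In all cases,
\begin{equation}\label{eq-mu}
|a|\ge\mu,\quad\text{with equality if }\mu\le1 .
\end{equation}
In particular $N_p$ lies in the compact set $T_p=B_p\times\{\mu\le\eta\}$, and the sets $T_p$, $p\in I$, are pairwise disjoint.

\subsection{Key lemma}
We will find a copy of $P_t(\delta)$ inside $N_i$. Together with \eqref{eq-vol}, the following bound leaves almost no mass for the rest of $V_t$.

\begin{lem}\label{lem-key}
For every $i\in I$ and all large $t$,
$$
\int_{V_t}|\Theta_i|^2\le\kappa\Lambda^n+C\Lambda^{n-1}.
$$
\end{lem}
Its proof is postponed to \S\ref{sec-lem}.

\section{Proof of the main theorem}\label{sec-main}
We index the components by $I$ and often drop the subscript $t$. We first construct the forms and the tube domains.

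\begin{thm}\label{thm-form}
For every sufficiently small $\delta_0>0$ there is $C_1>0$ with the following property. For large $t$ there are a basis $\{\Omega_i\}_{i\in I}$ of $H^{n,0}(V_t)$ and open holomorphic embeddings $\Psi_i:P_t(\delta_0)\to N_i$, with images $W_i$, such that
\begin{enumerate}
\item $\Psi_i^*\Omega_i=\Omega_0$, and $|\Omega_{i'}/\Omega_i|\circ\Psi_i\le C_1|y|$ for $i'\ne i$;
\item $\int_{V_t\setminus W_i}|\Omega_i|^2\le C_1\Lambda^{n-1}$;
\item no $n+1$ of the forms $\Omega_i$ have a common zero.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\Theta'_i=\Theta_i+t^{-1}\sum_{i'}b_{ii'}\Theta_{i'}$ for a general constant matrix $b$. These forms are a basis for large $t$. The canonical system of $V_1$ has no base points, so no $n+1$ of the $\Theta_i'$ have a common zero when $t=1$. This condition is Zariski open in $t$, so it holds for large $t$. The $\Omega_i$ will be constant multiples of the $\Theta'_i$, which gives (3).

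Fix $i$ and use the coordinates \eqref{eq-w} at this node. Each of the quantities in \eqref{eq-mon} is $u$ times an entry of $y$. Hence $a$, $t^{-1}$ and $v=\psi(a)/u$ are given by holomorphic functions of $y$ near $0\in\C^{2n}$, which vanish at $0$ and do not depend on $t$. For small $\delta_0$, the formula $v=\psi(a)/u$ therefore defines an open embedding
$$
\iota_i:P_t(2\delta_0)\to N_i .
$$
By \eqref{eq-local},
$$
\iota_i^*\Theta'_{i'}=\rho_{ii'}(y)\,\Omega_0,
$$
where $\rho_{ii'}$ is holomorphic near $0$ and independent of $t$, with $\rho_{ii}(0)=1$ and $\rho_{ii'}(0)=0$ for $i'\ne i$.

Write $\rho_{ii}=\sum\rho_my^m$, and take $\delta_0$ so small that
$$
\sum_{m\ne0}|\rho_m|(2\delta_0)^{\deg m}\le1/10 .
$$
As a function on $(\C^*)^n$, each $y^m$ is a constant times a character. If the character is trivial, then $\deg m$ is even and $y^m=t^{-(\deg m)/2}$. So the constant term $c_0$ of the Laurent series of $\rho_{ii}(y)$ in $(u,w)$ is $1+O(1/t)$.

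Lemma \ref{lem-moser} in the appendix now gives an open embedding $\Phi_i:P_t(\delta_0)\to P_t(2\delta_0)$ with $\Phi_i^*(\rho_{ii}\Omega_0)=c_0\Omega_0$ and
\begin{equation}\label{eq-phi}
|y\circ\Phi_i|\le2|y|,\qquad \Phi_i(P_t(\delta_0))\supset P_t(\delta_0/2).
\end{equation}
Set $\Psi_i=\iota_i\circ\Phi_i$ and $\Omega_i=\Theta_i'/c_0$. Then (1) holds. The form $\Omega_i-\Theta_i$ is a combination of the $\Theta_{i'}$ with coefficients $O(1/t)$, so the bound of the key lemma holds for $\Omega_i$ too. Subtracting \eqref{eq-vol} gives (2).
\end{proof}

Apply the theorem to $V_t$ and to $Y_t$ with the same $\delta_0$ and $C_1$. Denote the form and the embedding obtained for $Y_t$ by $\Omega_{Y_t}$ and $\Psi_Y$. Fix $\delta<\delta_0/4$ so small that
\begin{equation}\label{eq-room}
(2\pi)^n\log(\delta_0/\delta)>3C_1,
\end{equation}
and define
$$
U_i^\wedge=\Psi_i(P_t(\delta)),\qquad \phi_i=\Psi_Y\circ\Psi_i^{-1}:U_i^\wedge\to Y_t .
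$$
Then $\phi_i^*\Omega_{Y_t}=\Omega_i$. Next we enlarge these sets.

\begin{thm}\label{thm-set}
Let $d\ge n+3$ and let $t$ be large. Each $\phi_i$ extends to an open holomorphic embedding of an open set $U_i\supset U_i^\wedge$ into $Y_t$, with $\phi_i^*\Omega_{Y_t}=\Omega_i$, such that the $U_i$ are pairwise disjoint and their closures cover $V_t$.

If $d\ge n+4$, we may ask instead that the $U_i$ cover $V_t$ and that $\int_{U_{i'}\cap U_i^\wedge}|\Omega_i|^2\le1$ for $i'\ne i$.
\end{thm}
\begin{proof}
Let $R\subset(\C^*)^n$ be the set where $\delta<|u|<\delta_0$, $t^{-1/2}<|w_\alpha|<t^{1/2}$, and all arguments lie in $(0,2\pi)$. For large $t$ it is contained in $P_t(\delta_0)\setminus P_t(\delta)$. In logarithmic coordinates it is a rectangular box in $\C^n$, and by \eqref{eq-room} its volume exceeds $3C_1\Lambda^{n-1}$.

The sets $\overline{W_i}$ are disjoint. By Theorem \ref{thm-form}(3), a point therefore lies in at most $n+1$ of the compact sets $Z_i=\overline{W_i}\cup\{\Omega_i=0\}$. Choose open neighborhoods of the $Z_i$ with the same property, and let $K_i$ be their complements. Since $p_g\ge n+2$, the $K_i$ cover $V_t$.

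By an \emph{$i$-cube} we mean a relatively compact open coordinate cube in a holomorphic chart of $V_t\setminus Z_i$ in which $\Omega_i=d\xi_1\wedge\dots\wedge d\xi_n$. Split $K_i$ into finitely many compact sets which overlap in null sets and lie in such charts. Cover each by the slightly enlarged cubes of a fine grid. By Theorem \ref{thm-form}(2), this covers $K_i$ by finitely many $i$-cubes of total volume less than $2C_1\Lambda^{n-1}$, with a common side length as small as we like. They can then be translated to pairwise disjoint cubes in $R$. Composing with $\Psi_Y$ gives embeddings of the chosen $i$-cubes into $Y_t$ which pull $\Omega_{Y_t}$ back to $\Omega_i$. For fixed $i$, their images are disjoint from each other and from $\phi_i(U_i^\wedge)$.

List the chosen cubes for all $i$ as $Q_1,Q_2,\dots$, and put
$$
Q_s'=Q_s\setminus\Big(\bigcup_{s'<s}\overline{Q_{s'}}\cup\bigcup_{i\in I}\overline{U_i^\wedge}\Big).
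$$
Let $U_i$ be the union of $U_i^\wedge$ and those $Q'_s$ for which $Q_s$ was chosen for $i$. Extend $\phi_i$ by the embeddings just constructed. The $U_i$ are disjoint. A point outside their union lies on the boundary of a cube or of some $U_i^\wedge$, and these boundaries form a null set. This proves the first assertion.

For the second we use Ostrand's theorem \cite[Theorem 1]{Ost}: in a compact metric space of dimension at most $m$, for any $N\ge m+1$, there are $N$ families, each consisting of pairwise disjoint open sets of arbitrarily small diameter, such that any $m+1$ of the families together cover the space. Take such families $\mathcal F_i$, $i\in I$, in $V_t$. A point is missed by at most $2n$ of the families and by at most $n+1$ of the $K_i$. For $d\ge n+4$ we have $p_g\ge\binom{n+3}2\ge3n+2$. So for each point there is an $i$ such that the point lies both in $K_i$ and in a member of $\mathcal F_i$.

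Let $S=V_t\setminus\bigcup U_i^\wedge$. Let $U_i$ be the union of $U_i^\wedge$ and the members of $\mathcal F_i$ which meet $K_i\cap S$. These sets cover $V_t$. If the diameters are small enough, each added member lies in one of the chosen $i$-cubes, and we define $\phi_i$ on it by the embedding of that cube. The resulting map is injective. Finally, $U_{i'}\cap U_i^\wedge$ lies in an arbitrarily small neighborhood of $S$ and misses $S$, so its mass is arbitrarily small.
\end{proof}

The last ingredient allows us to prescribe the metric on all the $U_i^\wedge$ at once.

\begin{prop}\label{prop-metric}
Let $\varphi$ be a smooth strictly plurisubharmonic function on $W=\bigcup W_i$. There is a K\"ahler form on $V_t$, in a multiple of the hyperplane class, which equals $dd^c\varphi$ on $\bigcup U_i^\wedge$.
\end{prop}
\begin{proof}
The compact set $K=\bigcup_i\iota_i(\{|y|\le2\delta\})$ satisfies $\bigcup U_i^\wedge\subset K\subset W$, by \eqref{eq-phi}. We claim that for each $q\in V_t\setminus K$, some homogeneous polynomial vanishes at $q$ and nowhere on $K$.

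Let $\A=\C^2\times(\C^*)^r$ in the chart $x_0=1$. If $q\notin\A$, take $x_0z_1\cdots z_r$. Each $T_i$ is a product of a ball and annuli, so it is holomorphically convex in $\A$. A linear function maps the $T_i$ to disjoint discs, so by Runge's theorem $T=\bigcup T_i$ is holomorphically convex as well. By the Oka-Weil theorem, functions holomorphic near $T$ are uniform limits on $T$ of regular functions on $\A$.

If $q\in\A\setminus T$, choose a regular function $F$ with $|F(q)|>\max_T|F|$, and clear denominators in $F-F(q)$. Suppose that $q\in T_i$. As $q\in V_t\setminus K$, either $|u(q)|>2\delta$, or $|(u/m)(q)|<1/(2\delta)$ for one of the functions $m=t^{-1},t^{-1}w_\alpha^{\pm1}$. Accordingly, define $F$ near $T_i$ as $u-u(q)$ or as $u/m-(u/m)(q)$. Put $F=1$ near the other $T_{i'}$. Then $F(q)=0$ and $F$ has no zero on $K$. Approximate $F$ by a regular function, subtract the value at $q$, and clear denominators. This proves the claim.

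Let $s$ be such a polynomial and $\|s\|$ its pointwise Fubini-Study norm. Normalize $\omega_{FS}$ so that $dd^c\log\|s\|^2=-(\deg s)\,\omega_{FS}$ where $s\ne0$. Choose a smooth convex function $\chi$ on $\R$ which is constant near $-\infty$ and is the identity on $[\min_K\log\|s\|^2-1,\infty)$. Then $0\le\chi'\le1$, so the smooth closed form
$$
\theta_q=(\deg s)\,\omega_{FS}+dd^c\chi(\log\|s\|^2)
$$
is semipositive. It vanishes near $K$ and is positive near $q$.

Take a cut-off function $\beta$ with compact support in $W$, equal to $1$ on an open neighborhood $O$ of $K$. Some finite sum $\theta$ of the forms $\theta_q$ is positive on the compact set $V_t\setminus O$. For a large constant $A$, the form $A\theta+dd^c(\beta\varphi)$ is as required.
\end{proof}

\noindent{\bf Proof of the main theorem.}
If $d=n+2$, take $U_i=V_t=Y_t$ and let $\phi_i$ be the identity. Otherwise take the sets and maps of Theorem \ref{thm-set}. This gives the decomposition and (1). Statement (2) follows from Theorem \ref{thm-form}(1). By \eqref{eq-vol}, $P_t(\delta_0)\setminus P_t(\delta)$ has volume $O(\Lambda^{n-1})$. So Theorem \ref{thm-form}(2), applied to $V_t$ and $Y_t$, gives (3).

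The Ricci-flat form of $Y_t$ in the hyperplane class has a potential on $Y_t\cap\{x_0\ne0\}$, which contains the image of $\Psi_Y$. Pull it back to each $W_i$ by $\Psi_Y\circ\Psi_i^{-1}$ and apply Proposition \ref{prop-metric}. This gives (4). The final assertion follows from (3) and the second part of Theorem \ref{thm-set}. \qed

\subsection{Special Lagrangian fibers}
In \cite{LW}, certain fibers of Mikhalkin's fibration are shown to be asymptotically special Lagrangian. For our family, and a suitable metric, every fiber in every tube domain is special Lagrangian.

\begin{thm}
For large $t$ there is a K\"ahler metric on $V_t$ such that, on each $U_i^\wedge$, the metric is flat, $\Omega_i$ is parallel, and all fibers of $\Log\circ\Psi_i^{-1}$ are Lagrangian $n$-tori on which
$$
\operatorname{Im}\big(e^{n\pi\sqrt{-1}/2}\,\Omega_i\big)=0 .
$$
\end{thm}
\begin{proof}
Apply Proposition \ref{prop-metric} with $\varphi\circ\Psi_i=(\log|u|)^2+\sum(\log|w_\alpha|)^2$. In logarithmic coordinates the metric is a multiple of the Euclidean one, $\Omega_0$ is the standard volume form, and the fibers are translates of $\sqrt{-1}\,\R^n$.
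\end{proof}

\subsection{Hypersurfaces in other projective manifolds}
Let $X$ be a projective manifold of dimension $n+1$ and $L$ a very ample line bundle on it. By adjunction and Riemann-Roch, a smooth $V\in|dL|$ has
$$
p_g(V)=N+O(d^n),\qquad N=(L^{n+1})\binom{d-1}{n+1}.
$$
So the next theorem accounts for a proportion $1-O(1/d)$ of $H^{n,0}(V)$, with no toric assumption on $X$.

\begin{thm}
Let $d\ge n+2$. For every large $t$ there is a smooth $V\in|dL|$ with $N$ pairwise disjoint domains $U^\wedge_s$ and $N$ independent holomorphic $n$-forms $\Omega_s$, such that $(U^\wedge_s,\Omega_s)\cong(P_t(\delta),\Omega_0)$ and $\int_{V\setminus U^\wedge_s}|\Omega_s|^2\le C\Lambda^{n-1}$.
\end{thm}
\begin{proof}
Fix $t$. Take new homogeneous coordinates $[\xi_0:\xi]$ on $\CP^{n+1}$ such that $\xi_0=0$ is a general hyperplane close to $x_0=0$. It is transverse to $V_t$ and misses $\overline W$. Choose general sections $s_0,\dots,s_{n+1}$ of $L$. Then $s_1,\dots,s_{n+1}$ cut out transversally a set $\Sigma$ of $(L^{n+1})$ points, and $s'=(s_1/s_0,\dots,s_{n+1}/s_0)$ gives coordinates on disjoint polydiscs $\{|s'|<c\}$ around them. By Kleiman's transversality theorem, $f_t(0,s_1,\dots,s_{n+1})=0$ is smooth away from $\Sigma$.

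For small $\tau>0$ let $V^\tau$ be the zero set of $F_\tau=f_t(\tau s_0,s_1,\dots,s_{n+1})$. In each polydisc, the substitution $s'=\tau\xi$ identifies $V^\tau$ with $V_t\cap\{|\xi|<c/\tau\}$. Outside the polydiscs, $V^\tau$ converges smoothly to $V^0$. So $V^\tau$ is smooth and contains $N$ disjoint copies of $P_t(\delta_0)$.

Let $\pi:\tilde X\to X$ be the blow-up of $\Sigma$, with exceptional divisor $E$. The class $\pi^*L-E$ is base point free, and
$$
\pi^*(K_X+dL)-(d-n-1)E=K_{\tilde X}+\pi^*L+(d-1)(\pi^*L-E).
$$
This is $K_{\tilde X}$ plus a nef and big class, so its $H^1$ vanishes by the Kawamata-Viehweg theorem. Hence sections of $K_X+dL$ have arbitrary jets of order $d-n-2$ along $\Sigma$. Fix a linear right inverse of the jet map.

Write $\Omega_i=\Res\,(G_i(\xi)\,d\xi/f_t(1,\xi))$ with $\deg G_i\le d-n-2$, and let $q\in\Sigma$. Let $\sigma_\tau$ be the section with jet $\tau^{d-n-1}G_i(s'/\tau)\,ds'\otimes s_0^d$ at $q$ and zero jets at the other points of $\Sigma$. Then $\sigma_\tau=O(\tau)$, and near $q$
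$$
\frac{\sigma_\tau}{F_\tau}=\frac{G_i(\xi)+O(\tau|\xi|^{d-n-1})}{f_t(1,\xi)}\,d\xi .
$$
In the other polydiscs the same holds without $G_i$. Numerators of degree $d-n-1$ give forms on $V_t$ with at most simple poles along $\xi_0=0$. So the error terms have mass $O(\tau^2|\log\tau|)$, while the mass outside the polydiscs is $O(\tau^2)$. Here the implied constants may depend on $t$.

Thus $\Res(\sigma_\tau/F_\tau)$ differs from the copy of $\Omega_i$ at $q$, extended by zero, by a form whose $L^2$ norm tends to $0$ with $\tau$. On the corresponding copy of $P_t(\delta_0)$ it equals $\rho\,\Omega_0$, where $\rho\to1$ locally uniformly. By the Cauchy estimates, Lemma \ref{lem-moser} applies on $P_t(2\delta)$ for small $\tau$, with $c_0\to1$. Dividing by $c_0$ gives the required form and domain for each pair $(q,i)$. The forms are independent because their Gram matrix is $\kappa\Lambda^n(\mathrm{Id}+O(\Lambda^{-1/2}))$.
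\end{proof}

\subsection{Connected sums}
Leung and Wan expected that their connected sum decomposition of curves has no analogue in higher dimensions. The following count confirms this for Calabi-Yau hypersurfaces as summands. It also shows that any theorem with disjoint components must discard a homologically nontrivial part of the Calabi-Yau hypersurface.

\begin{prop}
Let $n\ge2$ and $d\ge n+3$. A smooth hypersurface $V\subset\CP^{n+1}$ of degree $d$ cannot contain $p_g$ disjoint open sets, each homeomorphic to an open subset of a smooth hypersurface $Y$ of degree $n+2$ which carries the whole primitive part of $H_n(Y,\Q)$.
\end{prop}
\begin{proof}
The primitive middle Betti number in degree $d$ is
$$
b(d)=\frac{(d-1)^{n+2}+(-1)^n(d-1)}{d},
$$
and $b_n(V)\le b(d)+1\le(d-1)^{n+1}$. Each of the open sets would give a subspace of $H_n(V,\Q)$ of dimension $b(n+2)$ on which the intersection form is nondegenerate. These subspaces are mutually orthogonal, so
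$$
b(n+2)\le (d-1)^{n+1}\Big/\binom{d-1}{n+1}\le(n+2)^n .
$$
The second inequality holds because the ratio decreases in $d$ and equals $(n+2)^n$ at $d=n+3$. But for $n\ge2$,
$$
(n+2)^{n+1}<e\,(n+1)^{n+1}<(n+1)^{n+2}-(n+1)\le(n+2)\,b(n+2),
$$
which is a contradiction.
\end{proof}

\section{Proof of the key lemma}\label{sec-lem}
Fix $i\in I$, a node of $C_j$, and let $w$ and $\mu$ be as in \eqref{eq-w}. The statement of the lemma does not involve $\eta$, so we may decrease $\eta$ in this section. Put
$$
M=\max_{k\in J}|M_k|,\qquad \lambda=|M_j|/M .
$$
Comparing $M_j$ with its neighbors gives $\lambda\le\min\{1,1/\mu\}$. So, as a function of $(\log|w_\alpha|)\in\R^r$, $\lambda$ decays exponentially with the distance from $[-\Lambda,\Lambda]^r$. Summing over the unit lattice cubes $Q\subset\R^r$, we get
\begin{equation}\label{eq-sum}
\sum_Q\sup_Q\lambda\le C\Lambda^{n-1}.
\end{equation}

\medskip
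\noindent{\bf Step 1:} If $\eta$ is small and $t$ is large, then for every node $p$ and every $z$ with $|a(z)|<\eta$,
\begin{equation}\label{eq-mean}
\frac1{(2\pi)^r}\int_{[0,2\pi]^r}\log\frac1{|\psi(a(ze^{\sqrt{-1}\theta}))|}\,d\theta\le\log\frac1{|a(z)|}+C .
\end{equation}

\noindent{\em Proof of Step 1:}
Consider $H(\zeta)=\psi(a(z\zeta))/|a(z)|$ on the domain $\{1/2<|\zeta_\alpha|<2\}$. There $|a(z\zeta)|\le4^d|a(z)|$. So for small $\eta$, $H$ is defined and bounded by a constant $C_2$. By \eqref{eq-morse}, it differs by $O(\eta)$ from the Laurent polynomial
$$
-\sum_l g_l(p)\,a_l(z\zeta)/|a(z)| .
$$
Different indices $l$ give different monomials in $\zeta$, except for $l=0$ and $l=*$, where $a_*=a_0/t$. Since no $g_l(p)$ vanishes, this polynomial has a coefficient of modulus at least $2c$ for large $t$. For small $\eta$, it follows that $|H|\ge c$ somewhere on the unit torus. If $r=0$ we are done.

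A family of nonpositive plurisubharmonic functions on a domain, whose maxima on a fixed compact set are bounded below, is bounded in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. Apply this to the functions $\log(|H|/C_2)$. Let $G(s)\le0$ be the mean of $\log(|H|/C_2)$ over the torus $\log|\zeta_\alpha|=s_\alpha$. Then $G(s)\ge-C$ for some $s$ with $|s|<1/4$. The function $G$ is convex, so
$$
G(0)\ge2G(s)-G(2s)\ge-2C .
$$
This proves \eqref{eq-mean}.

\medskip
\noindent{\bf Step 2:} We have $\int_{N_i}|\Theta_i|^2\le\kappa\Lambda^n+C\Lambda^{n-1}$, and $\int_{N_p}|\Theta_i|^2\le C\Lambda^{n-1}$ for every other node $p$.

\noindent{\em Proof of Step 2:}
Let $p$ be a node of $C_k$. By Step 1, the part of $N_p$ where $\psi=0$ is a null set. Elsewhere the fiber of $N_p$ over $z$ is the annulus $|\psi|/\epsilon<|u|<\epsilon$. Its area for $|du/u|^2$ is at most $2\pi\log(1/|\psi|)$, and the integral of $|u|+|v|$ over it is bounded. Since
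$$
|h_{ip}|^2\le|h_{ip}(0)|^2+C(|u|+|v|+|a|),
$$
the integral of $|h_{ip}|^2|du/u|^2$ over the fiber is at most
$$
2\pi\big(|h_{ip}(0)|^2+C|a|\big)\log\frac1{|\psi|}+C .
$$
On $N_p$ we have $M=|M_k|$, and both $\lambda$ and $|a|$ depend only on the $|z_\alpha|$. Also $|a|\log(1/|a|)$ is bounded. So \eqref{eq-local} and \eqref{eq-mean} give
$$
\int_{N_p}|\Theta_i|^2\le\int_{|a|<\eta}\lambda^2\Big(2\pi|h_{ip}(0)|^2\log\frac1{|a|}+C\Big)\Big|\frac{dz}z\Big|^2 .
$$

If $k\ne j$, then $\lambda=|a_j|\le|a|$. If $k=j$ and $p\ne i$, then $h_{ip}(0)=0$. In both cases the integrand is at most $C\lambda$, and \eqref{eq-sum} applies. If $p=i$, then $\lambda=1$ and $h_{ii}(0)=1$. By \eqref{eq-mu} and \eqref{eq-sum}, the integral is at most
$$
\int_{\mu<1}2\pi\log\frac1\mu\,\Big|\frac{dw}w\Big|^2+C\Lambda^{n-1}.
$$
The first term is the volume of $P_t(1)=\{\mu<|u|<1\}$, which is $\kappa\Lambda^n$.

\medskip
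For $b=0,1,2$, let $D_b$ be the subset of the chart $x_b=1$ where $|x|\le1$ and $z\in(\C^*)^r$. These three sets cover $V_t$ up to a null set. On $D_b$, let $\xi_1,\dots,\xi_{n+1}$ be the two remaining coordinates $x$ together with the $\log z_\alpha$. We compute $M$ and $\lambda$ in the affine coordinates of the chart in use.

\medskip
\noindent{\bf Step 3:} For large $t$, every point of $V_t\cap D_b$ outside $\bigcup_pN_p$ satisfies
$$
\max_\beta|\partial f_t/\partial\xi_\beta|\ge cM .
$$

\noindent{\em Proof of Step 3:}
Otherwise there is a sequence of such points, with $t\to\infty$, along which all $M^{-1}\partial f_t/\partial\xi_\beta$ tend to $0$. Pass to a subsequence with $x\to x^\infty$ and $M_k/M\to c_k$ for all $k\in J$. Since $M\ge M_0=1$, we have $M_*/M\to0$. The set $\sigma=\{k:c_k\ne0\}$ is nonempty, and for $k\in\sigma$
$$
\nu(k)=\frac{\sum_\alpha k_\alpha\log|z_\alpha|-\log M}{\log t}+o(1).
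$$
Thus $\nu|_\sigma$ is a limit of restrictions of affine functions, so it is itself such a restriction. It follows that $(M_k/M)_{k\in\sigma}$ lies in the image of the homomorphism
$$
\C^*\times(\C^*)^r\to(\C^*)^\sigma,\qquad(\gamma,\zeta)\mapsto(\gamma\zeta^k)_{k\in\sigma}.
$$
This image is closed, so $c_k=\gamma\zeta^k$ on $\sigma$ for some $(\gamma,\zeta)$.

Passing to the limit in $f_t/M$ and in $M^{-1}\partial f_t/\partial\xi_\beta$, we find that $f_\sigma$ and its differential vanish at $(x^\infty,\zeta)$. By Lemma \ref{lem-gen}, $\sigma$ consists of a single index $k$. Then $x^\infty$ is a node $p$ of $C_k$, so $b=0$, and $a\to0$ along the sequence. Hence the points eventually lie in $N_p$, which is a contradiction.

\medskip
\noindent{\bf Completion of the proof of the lemma:}
Fix $b$, $\beta$ and a unit cube $Q$. Consider the part of $V_t\cap D_b$ over $Q$ on which $|\partial f_t/\partial\xi_\beta|\ge cM$. There
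$$
\Theta_i=\pm\frac{M_jA_i}{\partial f_t/\partial\xi_\beta}\bigwedge_{\beta'\ne\beta}d\xi_{\beta'},
$$
and the coefficient has modulus at most $C\lambda$. The projection which forgets the $\beta$-th variable is at most $d$-to-one on this set, because $f_t$ has degree at most $d$ in that variable and its derivative does not vanish. The image has bounded volume for $|\bigwedge_{\beta'\neq\beta} d\xi_{\beta'}|^2$. So this set has $|\Theta_i|^2$-mass at most $C\sup_Q\lambda^2$.

By Step 3 and \eqref{eq-sum}, the mass of $V_t\setminus\bigcup_pN_p$ is at most $C\Lambda^{n-1}$. Together with Step 2, this proves the key lemma. \qed

\section{Appendix: Moser's method on a tube domain}
We record the quantitative form of Moser's argument \cite{Moser} used above. Write $\zeta=(\zeta_1,\dots,\zeta_n)=(u,w)$.

\begin{lem}\label{lem-moser}
Let $\delta^2t>1$. Let $\rho=\sum_{m\in\Z^n}c_m\zeta^m$ be holomorphic on $P_t(2\delta)$, and suppose that
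$$
|c_0-1|+\sum_{m\ne0}|c_m\zeta^m|\le\frac1{10}
$$
there. Then there is an open holomorphic embedding $\Phi:P_t(\delta)\to P_t(2\delta)$ with $\Phi^*(\rho\,\Omega_0)=c_0\Omega_0$ and $|y\circ\Phi|\le2|y|$, whose image contains $P_t(\delta/2)$.
\end{lem}
\begin{proof}
The holomorphic vector field
$$
\Xi=\sum_{m\ne0}\frac{c_m\zeta^m}{m_1^2+\dots+m_n^2}\sum_\beta m_\beta\,\zeta_\beta\frac{\partial}{\partial\zeta_\beta}
$$
satisfies $d(\Xi\lrcorner\,\Omega_0)=(\rho-c_0)\Omega_0$. Its components in the coordinates $\log\zeta_\beta$ have modulus at most $1/10$. For $0\le s\le1$, put $\rho_s=c_0+s(\rho-c_0)$, so that $|\rho_s|\ge9/10$. Let $\Phi_s$ be the flow of $-\Xi/\rho_s$. Then
$$
\frac d{ds}\Phi_s^*(\rho_s\Omega_0)=\Phi_s^*\big((\rho-c_0)\Omega_0-d(\Xi\lrcorner\,\Omega_0)\big)=0 .
$$
In unit time each $\log\zeta_\beta$ moves by at most $1/9$. So the modulus of each entry of $y$ changes by a factor at most $e^{2/9}<2$. Hence the flow exists up to time $1$ on $P_t(\delta)$, and the backward flow from $P_t(\delta/2)$ stays in $P_t(\delta)$. Take $\Phi=\Phi_1$.
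\end{proof}

\end{document}
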